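# Two-weight embeddings of Besov and Triebel–Lizorkin spaces for all parameters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Meyries and Veraar characterized the embedding $F^{s_0}_{p_0,q_0}(w_0)\hookrightarrow F^{s_1}_{p_1,q_1}(w_1)$ for $A_\infty$ weights when $s_0>s_1$ and $p_0\le p_1$. We remove both restrictions. We characterize continuity and compactness of all four embeddings between the Besov and Triebel–Lizorkin scales, for scalar and matrix $A_\infty$ weights. The scalar-weight continuity criteria hold with values in any Banach space. We also characterize the Triebel–Lizorkin embedding for two arbitrary doubling measures, and show that the Meyries–Veraar condition is not sufficient for doubling weights.

## 1. Introduction

### 1.1. Notation

For $j\ge0$, let $\mathcal D_j$ be the set of cubes $Q=2^{-j}(k+[0,1)^d)$, $k\in\mathbb Z^d$. Put $j_Q=j$, $x_Q=2^{-j}k$, $\mathcal D=\bigcup_{j\ge0}\mathcal D_j$ and $U=[0,1)^d$. The Lebesgue average of $g$ over $Q$ is $\langle g\rangle_Q$.

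Let $(\varphi_j)_{j\ge0}$ be an admissible Littlewood–Paley system (see §2), $\mu$ a doubling measure on $\mathbb R^d$, and $X\ne\{0\}$ a Banach space. For $f\in\mathcal S'(\mathbb R^d;X)$ put
$$\|f\|_{B^s_{p,q}(\mu;X)}=\big\|(2^{js}\|\varphi_j*f\|_X)_j\big\|_{\ell^q(L^p(\mu))},\qquad \|f\|_{F^s_{p,q}(\mu;X)}=\big\|(2^{js}\|\varphi_j*f\|_X)_j\big\|_{L^p(\mu;\ell^q)}.$$
Here $s\in\mathbb R$ and $0<p,q\le\infty$, with $p<\infty$ for $F$-spaces. A weight $w$ is identified with $w\,dx$, and $w^{1/\infty}=1$.

Throughout, $E_i$ ($i=0,1$) is either $B^{s_i}_{p_i,q_i}$ or $F^{s_i}_{p_i,q_i}$. Set
$$\tau_i=\begin{cases}q_i&\text{if $E_i$ is a $B$-space},\\ p_i&\text{if $E_i$ is an $F$-space},\end{cases}\qquad \sigma=s_0-s_1,\qquad \frac1r=\Big(\frac1{p_1}-\frac1{p_0}\Big)_+,\qquad \frac1t=\Big(\frac1{\tau_1}-\frac1{\tau_0}\Big)_+.$$
For two weights (or measures) $w_0,w_1$ put
$$c_Q=2^{-j_Q\sigma}\,\frac{w_1(Q)^{1/p_1}}{w_0(Q)^{1/p_0}},\qquad \gamma_j=\big\|(c_Q)_{Q\in\mathcal D_j}\big\|_{\ell^r}.$$

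### 1.2. Known results

Let $w_0,w_1\in A_\infty$.

* Haroske and Skrzypczak [HS] settled the case $B\to B$. The embedding holds if and only if $\gamma\in\ell^t$.
* Meyries and Veraar [MV, Theorem 1.2] proved that, for $\sigma>0$ and $p_0\le p_1$, the embedding $F\to F$ holds if and only if
$$\sup_{Q}c_Q<\infty.\tag{C}$$
For $1<p_0<p_1<\infty$, $q\ge1$ and $w_i\in A_{p_i}$, they showed that (C) also characterizes the Jawerth–Franke embeddings $F^{s_0}_{p_0,q}\to B^{s_1}_{p_1,p_0}$ and $B^{s_0}_{p_0,p_1}\to F^{s_1}_{p_1,q}$. The extension to all exponents and to $A_\infty$ was left open [MV, Remark 3.5]. Their vector-valued results also require $p_i>1$ and $w_i\in A_{p_i}$. For $p_1<p_0$ they have partial results for power weights [MV1].
* For matrix weights, Sobolev-type embeddings (with increasing $p$) were characterized by Bu, Yang, Yuan and Zhang [BYYZ] in homogeneous Morrey-type scales, and by Bu, Chen, Hytönen, Yang and Yuan [BCHYY] in multi-parameter scales.

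Two related theories should be mentioned. Verbitsky [Ve] proved multiplier theorems for discrete Triebel–Lizorkin spaces over one measure. Two-weight bounds for positive potential operators with $1<p_1<p_0$ are characterized by Wolff potentials [COV, Tan].

### 1.3. New results

**Theorem A.** *Let $w_0,w_1\in A_\infty$ and $h=w_1^{1/p_1}w_0^{-1/p_0}$. Consider the embedding $E_0(w_0;X)\hookrightarrow E_1(w_1;X)$.*

1. *If $s_0>s_1$, it holds if and only if $\gamma\in\ell^t$. For $\dim X<\infty$, it is compact if and only if, in addition,*
   * *when $r=\infty$: $c_Q\to0$ as $|x_Q|\to\infty$ within each $\mathcal D_j$;*
   * *when $t=\infty$: $\gamma_j\to0$.*
2. *If $s_0=s_1$, it holds if and only if $p_1\le p_0$, $h\in L^r(\mathbb R^d)$, $q_0\le q_1$, and*
   * *in the case $F\to B$: $p_1\le q_1$;*
   * *in the case $B\to F$: $q_0\le p_0$.*

   *It is never compact.*
3. *If $s_0<s_1$, it never holds.*

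Thus, when $s_0>s_1$, an $F$-space on either side can be replaced by $B^s_{p,p}$ without affecting continuity or compactness. In particular, for $s_0>s_1$ and $p_1<p_0$,
$$F^{s_0}_{p_0,q_0}(w_0)\hookrightarrow F^{s_1}_{p_1,q_1}(w_1)\iff\sum_{Q\in\mathcal D}c_Q^{\,r}<\infty,$$
and this scalar embedding is then automatically compact.

For example, let $w_i=|x|^{\alpha_i}$ with $\alpha_i>-d$, let $p_1<p_0<\infty$, and take the limiting smoothness $\sigma=\frac{d+\alpha_0}{p_0}-\frac{d+\alpha_1}{p_1}>0$. Then $\gamma_j\approx1$. So $F\to F$ always fails, $F\to B$ holds exactly for $q_1\ge p_0$, and $B\to F$ holds exactly for $q_0\le p_1$.

For $1<p<\infty$ and $w\in A_p$, the $X$-valued spaces $H^{s,p}$ and (for $s\geq0$) $W^{s,p}$ lie between $F^s_{p,1}$ and $F^s_{p,\infty}$ [MV, §2]. Hence for $\sigma>0$ and $w_i\in A_{p_i}$, each embedding between such spaces is equivalent to $(c_Q)\in\ell^r(\mathcal D)$, for all $1<p_0,p_1<\infty$.

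Next, let $W$ be a locally integrable, a.e. positive definite $n\times n$ matrix function, and let $p<\infty$. Its *reducing matrices* are positive definite matrices $A_Q$ with $|A_Qz|\approx\langle|W^{1/p}z|^p\rangle_Q^{1/p}$ for all $z\in\mathbb C^n$. Volberg's class $A_{p,\infty}$ is characterized by
$$\sup_{Q\text{ cube}}\big\langle\log_+\|A_QW^{-1/p}\|\big\rangle_Q<\infty.\tag{1.1}$$
It contains the matrix class $A_p$, and equals $A_\infty$ for $n=1$; see [BHYY, §2]. The spaces $E(W)$ are defined using $|W^{1/p}(\varphi_j*f)|$ and Lebesgue measure. For $p=\infty$ we put $W^{1/p}=A_Q=I$.

**Theorem B.** *Let $W_i\in A_{p_i,\infty}$. All assertions of Theorem A, including those on compactness, hold for $E_0(W_0)\hookrightarrow E_1(W_1)$, with*
$$h=\|W_1^{1/p_1}W_0^{-1/p_0}\|,\qquad c_Q=2^{-j_Q\sigma}|Q|^{1/p_1-1/p_0}\exp\langle\log h\rangle_Q.$$

So the two matrix weights enter only through one scalar function.

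Finally, for the $F\to F$ embedding we drop the $A_\infty$ hypothesis.

**Theorem C.** *Let $\mu_0,\mu_1$ be doubling measures, and put*
$$\kappa_Q=2^{-j_Q\sigma}\Big(\frac{\mu_1(Q)}{\mu_0(Q)}\Big)^{1/p_0},\qquad \frac1\rho=\Big(\frac1{q_1}-\frac1{p_0}\Big)_+.$$
*Then $F^{s_0}_{p_0,q_0}(\mu_0;X)\hookrightarrow F^{s_1}_{p_1,q_1}(\mu_1;X)$ if and only if one of the following holds.*

* *(a) $\sigma>0$, $p_0<p_1$, and $\sup_Qc_Q<\infty$.*
* *(b) $\sigma>0$, $p_0=p_1$, and $\sup_{P\in\mathcal D}\mu_1(P)^{-1}\sum_{Q\subset P}\kappa_Q^\rho\,\mu_1(Q)<\infty$. For $\rho=\infty$ this means $\sup_Q\kappa_Q<\infty$.*
* *(c) $\sigma>0$, $p_0>p_1$, and $\|(\kappa_Q1_Q)_Q\|_{L^r(\mu_1;\ell^\rho)}<\infty$.*
* *(d) $\sigma=0$, $p_1\le p_0$, $q_0\le q_1$, and $\mu_1=g\mu_0$ with $g\in L^{r/p_1}(\mu_0)$.*

The dependence on $q_1$ does occur.

**Proposition D.** *Let $d=1$, $p_0=p_1=p<\infty$ and $0<\sigma p<1/2$. There is a doubling weight $w$ such that the pair $(1,w)$ satisfies (C), but $F^{s_0}_{p,q_0}(dx)\hookrightarrow F^{s_1}_{p,q_1}(w)$ holds if and only if $q_1\ge p$.*

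To my knowledge these statements are new outside the cases listed in §1.2. We consider only inhomogeneous one-parameter spaces, and for general doubling measures only the $F\to F$ embedding.

The main observation is that $\log h\in BMO$. For $\sigma>0$, this forces the multiplier representing the embedding to decay geometrically on at least half of every cube. That property survives multiplication by slowly varying functions of the level $j$, which is what resolves the mixed embeddings.

## 2. Reduction to sequences

For a sequence $\lambda=(\lambda_Q)_{Q\in\mathcal D}$ write $\lambda_j=\sum_{Q\in\mathcal D_j}\lambda_Q1_Q$. For scalar $\lambda$ put
$$\|\lambda\|_{b_{p,q}(\mu)}=\|(\lambda_j)\|_{\ell^q(L^p(\mu))},\qquad\|\lambda\|_{f_{p,q}(\mu)}=\|(\lambda_j)\|_{L^p(\mu;\ell^q)}.$$
We omit $\mu$ when it is Lebesgue measure. We write $e$ for $b_{p,q}$ or $f_{p,q}$ according to the type of $E$. The coefficient space $E^{\rm seq}$ is defined by the quasi-norm
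$$\big\|(2^{j_Qs}\|\lambda_Q\|_X)_Q\big\|_{e(\mu)}\quad\text{for }E(\mu;X),\qquad \big\|(2^{j_Qs}|A_Q\lambda_Q|)_Q\big\|_{e}\quad\text{for }E(W).$$

Let $\hat f(\xi)=\int f(x)e^{-ix\cdot\xi}dx$. An *admissible system* $\phi=(\phi_j)_{j\ge0}$ consists of Schwartz functions $\phi_0$ and $\phi_j=2^{jd}\phi_*(2^j\cdot)$, $j\ge1$, such that:

* $\hat\phi_0$ is supported in $\{|\xi|\le2\}$ and has no zero in $\{|\xi|\le5/3\}$;
* $\hat\phi_*$ is supported in $\{1/2\le|\xi|\le2\}$ and has no zero in $\{3/5\le|\xi|\le5/3\}$.

Put
$$(S_\phi f)_Q=(\phi_{j_Q}*f)(x_Q),\qquad T_\psi\lambda=\sum_Q\lambda_Q|Q|\,\psi_{j_Q}(\cdot-x_Q).$$
For each admissible $\phi$ there is an admissible $\psi$ with $T_\psi S_\phi=I$ on $\mathcal S'$ [FJ].

**Lemma 1.** *Let $E=E(\mu;X)$ with $\mu$ doubling, or $E=E(W)$ with $W\in A_{p,\infty}$. Then $E$ does not depend on the admissible system defining it. For all admissible $\phi,\psi$, the maps $S_\phi:E\to E^{\rm seq}$ and $T_\psi:E^{\rm seq}\to E$ are bounded.*

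*Proof.* For $E(W)$ with $p<\infty$ this is the $\varphi$-transform theorem of [BHYY, §3], with Morrey index $0$ and a different normalization of the coefficients. For $p=\infty$ it is a special case of $E(\mu;X)$.

For $E(\mu;X)$ we include the standard argument of Peetre and Frazier–Jawerth (compare [Bo]). Fix $0<u<\min(1,p,q)$. Let $\mathcal M$ be the uncentered maximal operator of $\mu$, and put $\mathcal M_ug=(\mathcal M\|g\|^u)^{1/u}$. The map $(g_j)\mapsto(\mathcal M_ug_j)$ is bounded on $\ell^q(L^p(\mu))$. For $p<\infty$ it is bounded on $L^p(\mu;\ell^q)$, by the Fefferman–Stein inequality for doubling measures [GLY]. By doubling, there is $\nu_0$ such that
$$\Big(\frac1{\mu(R)}\int_R\|g\|^ud\mu\Big)^{1/u}\lesssim(1+2^j|x-y|)^{\nu_0}\mathcal M_ug(x)\tag{2.1}$$
whenever $R\ni y$ is a ball of radius $2^{-j}$ or a cube of side $2^{-j}$.

*Analysis.* Let $g=\phi_j*f$, and rescale to $j=0$. Put
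$$G(y)=\Big(\frac1{\mu(B(y,1))}\int_{B(y,1)}\|g\|^ud\mu\Big)^{1/u},\qquad g^*_\nu(x)=\sup_y\frac{\|g(y)\|}{(1+|x-y|)^{\nu}}.$$
Since $g=\eta*g$ for a fixed Schwartz function $\eta$, we have $(\nabla g)^*_\nu\le C_\nu g^*_\nu$. For $0<\delta<1$, the mean value inequality gives
$$\|g(y)\|\le C_\delta G(y)+\delta\sup_{B(y,\delta)}\|\nabla g\|.$$
Choosing $\delta$ small and absorbing, we get $g_\nu^*\le C'_\nu G_\nu^*$ whenever $g^*_\nu$ is finite.

As $g$ has polynomial growth, this applies to some $\nu\ge\nu_0$, and yields $\|g(y)\|\le C'_\nu(1+|x-y|)^{\nu_0}G^*_{\nu_0}(x)$. So $g^*_{\nu_0}$ is finite whenever $G^*_{\nu_0}$ is, and therefore $g^*_{\nu_0}\le C'_{\nu_0}G^*_{\nu_0}\lesssim\mathcal M_ug$ by (2.1). This proves $\|(S_\phi f)_j\|\lesssim\mathcal M_u(\phi_j*f)$. Hence $S_\phi$ is bounded on the space defined by $\phi$.

*Synthesis.* If $\lambda\in E^{\rm seq}$, doubling gives $\|\lambda_Q\|\lesssim(2^{j_Q}(1+|x_Q|))^C$. All moments of $\psi_*$ vanish, so $T_\psi\lambda$ converges in $\mathcal S'$. The Fourier supports and (2.1) give
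$$\|\varphi_i*T_\psi\lambda(x)\|\lesssim\sum_{|j-i|\le1}\sum_{Q\in\mathcal D_j}\frac{\|\lambda_Q\|}{(1+2^j|x-x_Q|)^{\nu_0+d+1}}\lesssim\sum_{|j-i|\le1}\mathcal M_u\lambda_j(x).$$
So $T_\psi$ is bounded into the space defined by any $\varphi$. Independence of the system follows from $T_\psi S_\phi=I$, which extends to $X$-valued $f$ by applying functionals. ∎

**Lemma 2.** *The embedding $E_0\hookrightarrow E_1$ is continuous (respectively, compact) if and only if $E_0^{\rm seq}\hookrightarrow E_1^{\rm seq}$ is.*

*Proof.* The "if" part follows from $I=T_\psi S_\phi$.

For the converse, choose an admissible $\phi$ with $\hat\phi_0=1$ on $\{|\xi|\le1.9\}$ and $\hat\phi_*=1$ on $\{0.55\le|\xi|\le1.9\}$. For a large integer $L$, choose an admissible $\psi$ with $\hat\psi_0,\hat\psi_*$ supported in these two sets, each being the convolution of a nonnegative smooth function with $1_{[-\pi/L,\pi/L]^d}$. Normalize so that $\psi_0(0)=\psi_*(0)=1$.

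Then $\psi_0$ and $\psi_*$ vanish on $L\mathbb Z^d\setminus\{0\}$. Also $\phi_j*\psi_j=\psi_j$, and $\phi_i*\psi_j=0$ for $|i-j|\ge2$. Split $\mathcal D$ into finitely many classes according to $j\bmod2$ and $k\bmod L$, and let $\Pi_\alpha$ be the corresponding coordinate projections. Then $\Pi_\alpha S_\phi T_\psi\Pi_\alpha=\Pi_\alpha$. So the sequence embedding equals $\sum_\alpha\Pi_\alpha S_\phi\,\iota\,T_\psi\Pi_\alpha$, where $\iota:E_0\to E_1$ is the embedding. ∎

## 3. Decaying multipliers

In this section the measure is Lebesgue measure. We use two known facts.

**(F1)** [FJ, Proposition 2.7] If $p<\infty$, $G_Q\subset Q$ and $|G_Q|\ge|Q|/2$, then $\|\lambda\|_{f_{p,q}}\approx\|(\lambda_Q1_{G_Q})_Q\|_{L^p(\ell^q)}$.

**(F2)** (The unweighted Jawerth–Franke embeddings in sequence form [Vy].) Let $0<p_0<p_1\le\infty$ and $0<q\le\infty$. Multiplication by $|Q|^{1/p_0-1/p_1}$ is bounded $f_{p_0,q}\to b_{p_1,p_0}$ and, if $p_1<\infty$, $b_{p_0,p_1}\to f_{p_1,q}$. It is trivially bounded $b_{p_0,q}\to b_{p_1,q}$.

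**Definition.** A sequence $m_Q\ge0$ is *$(K,\delta)$-decaying*, where $\delta>0$, if there are measurable sets $G_Q\subset Q$ with $|G_Q|\ge|Q|/2$ such that
$$m_R\le K2^{-\delta(j_R-j_Q)}m_Q\qquad\text{whenever } m_Q\ne0,\ R\subset Q,\ R\cap G_Q\ne\emptyset.$$

Every restriction $m1_{\mathcal E}$, $\mathcal E\subset\mathcal D$, is then $(K,\delta)$-decaying. Comparing all terms with that of the largest cube $Q$ for which $m_Q1_{G_Q}(x)\neq0$ gives
$$\|(m_Q1_{G_Q}(x))_Q\|_{\ell^u}\approx\sup_Qm_Q1_{G_Q}(x)\qquad(0<u\le\infty).\tag{3.1}$$
Together with (F1), this shows that every decaying $m$ satisfies
$$\|m\|_{f_{p,q}}\approx\|m\|_{f_{p,p}}=\|m\|_{b_{p,p}}.\tag{3.2}$$
This is analogous to Wolff's inequality in potential theory.

A numerical sequence $a=(a_j)$ acts by $(a\lambda)_Q=a_{j_Q}\lambda_Q$. Directly from the definition:
$$\text{if }\alpha>0\text{ and }0<a_{j+1}\le2^{\alpha\delta/2}a_j,\text{ then }am^\alpha\text{ is }(K^\alpha,\alpha\delta/2)\text{-decaying}.\tag{3.3}$$

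We produce such sequences $a$ with Tao's frequency envelopes [Tao]. For $\varepsilon>0$ and a nonzero finitely supported sequence $y_j\ge0$, put
$$\tilde y_j=\max_i2^{-\varepsilon|i-j|}y_i,\qquad J(y)=\{j:\tilde y_j=y_j\}.$$
Then $y\le\tilde y$ and $2^{-\varepsilon}\le\tilde y_{j+1}/\tilde y_j\le2^\varepsilon$. If the maximum defining $\tilde y_j$ is attained at $i$, then $\tilde y_i\le2^{\varepsilon|i-j|}\tilde y_j=y_i$, so $i\in J(y)$. Summing geometric series gives
$$\|\tilde y\|_{\ell^u}\approx\|y1_{J(y)}\|_{\ell^u}\approx\|y\|_{\ell^u}\qquad(0<u\le\infty).\tag{3.4}$$

Let $N(m)\in[0,\infty]$ be the norm of $\lambda\mapsto(m_Q\lambda_Q)$ from $e_0$ to $e_1$. In this section put
$$c_Q=|Q|^{1/p_1-1/p_0}m_Q,\qquad\gamma_j=\|(c_Q)_{Q\in\mathcal D_j}\|_{\ell^r}.$$
On sequences supported in one $\mathcal D_j$, the quasi-norm of $e_i$ is $\|(|Q|^{1/p_i}\lambda_Q)\|_{\ell^{p_i}}$. So Hölder's inequality and its converse give, for every $m\geq0$,
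$$N(m1_{\mathcal D_j})=\gamma_j.\tag{3.5}$$

**Proposition 3.** *If $m$ is $(K,\delta)$-decaying, then $N(m)\approx\|\gamma\|_{\ell^t}$. The constants depend only on $K$, $\delta$, $d$ and the exponents.*

*Proof.* Both sides are suprema over finite restrictions of $m$. So assume that $m\neq0$ is finitely supported, and consider only nonzero $\lambda\ge0$ supported where $m\ne0$.

Each sequence $a$ below is a product of powers of at most two envelopes, with exponents depending only on $p_i,q_i$. We fix $\varepsilon$ so small that (3.3) applies to $a$ and $1/a$ whenever needed. We write $\|\cdot\|_u$ for the $\ell^u$ quasi-norm.

**Upper bound.** The case $b\to b$ follows from (3.5) and Hölder's inequality.

If $p_0<p_1$, choose $p\in(p_0,p_1)$. Then
$$m_Q\le|Q|^{1/p_0-1/p}\cdot\gamma_{j_Q}\cdot|Q|^{1/p-1/p_1}.$$
By (F2) and Hölder's inequality, the three factors map $e_0\to b_{p,\tau_0}\to b_{p,\tau_1}\to e_1$. The middle one has norm at most $\|\gamma\|_t$, which proves the bound.

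It remains to treat $p_1\le p_0$ when at least one space is of type $f$. Then $p_1<\infty$ and $\gamma_j=\|m_j\|_{L^r}$. For any $q$, we apply (F1), Hölder's inequality and (3.1):
$$\begin{aligned}\|m\lambda\|_{f_{p_1,q}}&\lesssim\|(m_Q1_{G_Q})\|_{L^r(\ell^q)}\,\big\|\sup\nolimits_j\lambda_j\big\|_{L^{p_0}}\\&\lesssim\|(m_Q1_{G_Q})\|_{L^r(\ell^r)}\,\big\|\sup\nolimits_j\lambda_j\big\|_{L^{p_0}}\le\|\gamma\|_r\,\big\|\sup\nolimits_j\lambda_j\big\|_{L^{p_0}}.\end{aligned}\tag{3.6}$$

*Case $f\to f$.* Here $t=r$, and (3.6) gives the claim.

*Case $b\to f$.* Put $y_j=\|\lambda_j\|_{L^{p_0}}$, $z=\tilde\gamma\tilde y$ and $a=z^{p_1/p_0}/\tilde y$. Then $ay\le z^{p_1/p_0}$ and $\gamma/a\le z^{1-p_1/p_0}=z^{p_1/r}$. Hence
$$\big\|\sup\nolimits_ja_j\lambda_j\big\|_{L^{p_0}}\le\|ay\|_{p_0}\le\|z\|_{p_1}^{p_1/p_0},\qquad\|\gamma/a\|_r\le\|z\|_{p_1}^{p_1/r}.$$
Apply (3.6) to the decaying multiplier $m/a$ and the sequence $a\lambda$. Since $1/p_1\le1/t+1/q_0$, we obtain
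$$\|m\lambda\|_{e_1}\lesssim\|z\|_{p_1}\le\|\tilde\gamma\|_t\|\tilde y\|_{q_0}\lesssim\|\gamma\|_t\|\lambda\|_{e_0}.$$

*Case $f\to b$.* Put $y_j=\|m_j\lambda_j\|_{L^{p_1}}$, so that $\|m\lambda\|_{e_1}=\|y\|_{q_1}$. Applying (3.6) to $am$ with $q=p_1$ gives
$$\|ay\|_{p_1}\lesssim\|a\gamma\|_r\|\lambda\|_{e_0}.\tag{3.7}$$

If $q_1\ge p_1$, let $1/u=1/p_1-1/q_1$. Choose a finitely supported $v\ge0$ with $\|v\|_u=1$ and $\|vy\|_{p_1}=\|y\|_{q_1}$, and take $a=\tilde v$. Since $1/r\le1/u+1/t$, we have $\|a\gamma\|_r\lesssim\|\gamma\|_t$. So (3.7) gives the claim.

If $q_1<p_1$, let $1/u=1/q_1-1/p_1$, so that $1/t=1/u+1/r$. Take $a=\tilde\gamma^{-t/u}$. Then $a\gamma\le\tilde\gamma^{t/r}$, and (3.7) gives
$$\|y\|_{q_1}\le\|1/a\|_u\|ay\|_{p_1}\lesssim\|\tilde\gamma\|_t^{t/u}\|\tilde\gamma\|_t^{t/r}\|\lambda\|_{e_0}\lesssim\|\gamma\|_t\|\lambda\|_{e_0}.$$

**Lower bound.** If $t=\infty$, use (3.5). Now let $t<\infty$, so that $1/t=1/\tau_1-1/\tau_0$.

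*Case $r=\infty$.* Choose $Q_j\in\mathcal D_j$ with $c_{Q_j}=\gamma_j$. For $j$ of a fixed parity, the sets $Q_j\setminus\bigcup_{k\ge1}Q_{j+2k}$ are disjoint and have measure at least $\frac23|Q_j|$. By (F1), sequences supported on these cubes satisfy
$$\|\lambda\|_{e_i}\approx\|(|Q_j|^{1/p_i}\lambda_{Q_j})_j\|_{\tau_i}.$$
On such sequences $m$ acts as the diagonal operator $\gamma:\ell^{\tau_0}\to\ell^{\tau_1}$. Using both parities gives $\|\gamma\|_t\lesssim N(m)$.

*Case $r<\infty$.* Put $a=\tilde\gamma^{\,t/\tau_0-r/p_0}$, and let $\lambda=am^{r/p_0}$ on the support of $m$. Then $m\lambda=am^{r/p_1}$, and
$$\|\lambda_j\|_{L^{p_0}}\le\tilde\gamma_j^{\,t/\tau_0}\quad\text{for all }j,\qquad\|m_j\lambda_j\|_{L^{p_1}}=\gamma_j^{\,t/\tau_1}\quad\text{for }j\in J(\gamma).$$
By (3.3), $m\lambda$ is decaying, and so is $\lambda$ if $p_0<\infty$. Using (3.2) for whichever spaces are of type $f$, and then (3.4), we get
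$$\|\lambda\|_{e_0}\lesssim\|\gamma\|_t^{t/\tau_0},\qquad\|m\lambda\|_{e_1}\gtrsim\|\gamma\|_t^{t/\tau_1}.$$
Dividing gives $N(m)\gtrsim\|\gamma\|_t$. ∎

## 4. Proofs of Theorems A and B

We first prove Theorem B. Put $V_i=W_i^{1/p_i}$, let $A^i_Q$ be the reducing matrices of $W_i$, and set
$$H_Q=\|A^1_Q(A^0_Q)^{-1}\|,\qquad h_Q=\exp\langle\log h\rangle_Q,\qquad m_Q=2^{-j_Q\sigma}h_Q.$$
For this $m$, the numbers $c_Q$ of §3 are those of Theorem B.

**Step 1: $\log h\in BMO$ and $h_Q\approx H_Q$.** Almost everywhere,
$$h\le\|V_1(A^1_Q)^{-1}\|\,H_Q\,\|A^0_QV_0^{-1}\|,\qquad H_Q\le\|A^1_QV_1^{-1}\|\,h\,\|V_0(A^0_Q)^{-1}\|.$$
Therefore
$$|\log h-\log H_Q|\le\sum_{i=0,1}\Big(\log_+\|A^i_QV_i^{-1}\|+\log_+\|V_i(A^i_Q)^{-1}\|\Big).$$
The terms with $p_i=\infty$ vanish. For $p_i<\infty$, the first term has bounded average over $Q$ by (1.1). So does the second, because $\langle\|V_i(A_Q^i)^{-1}\|^{p_i}\rangle_Q\lesssim1$ by the definition of $A^i_Q$.

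Thus $\log h$ is locally integrable, $h_Q\approx H_Q$, and there is $\Lambda>0$ with
$$\langle|\log h-\log h_Q|\rangle_Q\le\Lambda\qquad(Q\in\mathcal D).\tag{4.1}$$

**Step 2: reduction to $m$.** We have $|A^1_Qz|\le H_Q|A^0_Qz|$, with equality for some $z=z_Q\ne0$. Hence, for any $\mathcal E\subset\mathcal D$, the embedding $E_0^{\rm seq}\to E_1^{\rm seq}$ restricted to sequences supported in $\mathcal E$ has norm comparable to $N(m1_{\mathcal E})$. By Lemma 2, $E_0(W_0)\hookrightarrow E_1(W_1)$ if and only if $N(m)<\infty$.

In that case the embedding is compact if and only if
$$\inf_{\mathcal F\text{ finite}}N(m1_{\mathcal D\setminus\mathcal F})=0.\tag{4.2}$$
Indeed, under (4.2) the sequence embedding is a norm limit of finite-rank maps. If (4.2) fails, we can choose inductively unit vectors of $E_0^{\rm seq}$ with disjoint finite supports whose quasi-norms in $E_1^{\rm seq}$ are bounded below. Their pairwise differences are then bounded below too, so the embedding is not compact.

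**Step 3: $\sigma>0$.** Obtain $G_Q$ by removing from $Q$ all dyadic $R\subset Q$ with $\langle|\log h-\log h_Q|\rangle_R>2\Lambda$. The maximal removed cubes are disjoint, so $|G_Q|\ge|Q|/2$ by (4.1). If $R\subset Q$ meets $G_Q$, then $h_R\le e^{2\Lambda}h_Q$. So $m$ is $(e^{2\Lambda},\sigma)$-decaying.

Proposition 3 now gives the criterion $\gamma\in\ell^t$. Applied to $m1_{\mathcal D\setminus\mathcal F}$, it shows that (4.2) holds exactly when $(c_Q)$ lies in the closure of the finitely supported sequences in $\ell^t(\ell^r)$. This is the stated compactness condition.

**Step 4: $\sigma\le0$, necessity.** Suppose $N(m)<\infty$, and let $h_j=\sum_{Q\in\mathcal D_j}h_Q1_Q$. By (3.5),
$$2^{-j\sigma+jd(1/p_0-1/p_1)_+}\|h_j\|_{L^r}=\gamma_j\le N(m).$$
By Lebesgue differentiation, $h_j\to h$ a.e. Hence $\liminf_j\|h_j\|_{L^r}\ge\|h\|_{L^r}>0$. This forces $\sigma=0$, $p_1\le p_0$ and $h\in L^r$. It also gives $\liminf_j\gamma_j>0$, so (4.2) fails.

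Choose $\eta>0$, $k_0$ and $\Omega\subset U$ with $|\Omega|\ge1/2$ such that $h_j\ge\eta$ on $\Omega$ for all $j\ge k_0$. We use two test sequences.

First, take $\lambda_j=1_U$ on $M$ levels $j\ge k_0$, and $\lambda_j=0$ otherwise. This gives $M^{1/q_1}\lesssim M^{1/q_0}$ for all $M$, so $q_0\le q_1$.

Second, for $k\ge k_0$, let $P_1,\dots,P_M$ be the cubes $P\in\mathcal D_k$ with $|P\cap\Omega|\ge|P|/4$. Then $2^{kd}/3\le M\le2^{kd}$. Take $\lambda_{k+i}=1_{P_i}$ for $1\le i\le M$, and $\lambda_j=0$ otherwise. For all $p,q$,
$$\|\lambda\|_{f_{p,q}}\le1\lesssim\|m\lambda\|_{f_{p,q}},\qquad\|\lambda\|_{b_{p,q}}\approx M^{1/q-1/p}\lesssim\|m\lambda\|_{b_{p,q}}.$$
Letting $k\to\infty$ gives $p_1\le q_1$ in the case $F\to B$, and $q_0\le p_0$ in the case $B\to F$.

**Step 5: $\sigma=0$, sufficiency.** We have $|V_1z|\le h|V_0z|$. So Hölder's inequality and $q_0\le q_1$ give the cases $B\to B$ and $F\to F$. The mixed cases follow from these and Minkowski's inequality, which gives
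$$F^s_{p_1,q_1}(W_1)\hookrightarrow B^s_{p_1,q_1}(W_1)\ \text{ if }p_1\le q_1,\qquad B^s_{p_0,q_0}(W_0)\hookrightarrow F^s_{p_0,q_0}(W_0)\ \text{ if }q_0\le p_0.$$
If $p_0=\infty$, read the last space as the one defined by the $L^\infty(\ell^{q_0})$ quasi-norm. This proves Theorem B. ∎

**Proof of Theorem A.** Weights in $A_\infty$ are doubling. By Lemma 2, the $X$-valued embedding is equivalent to an inequality for the numbers $\|\lambda_Q\|_X$. So its validity does not depend on $X$.

For $X=\mathbb C$, apply Theorem B with $n=1$. Here we may take $A^i_Q=\langle w_i\rangle_Q^{1/p_i}$, so
$$|Q|^{1/p_1-1/p_0}H_Q=w_1(Q)^{1/p_1}w_0(Q)^{-1/p_0}.$$
By Step 1, the two definitions of $c_Q$ are comparable.

For the compactness statements, note that the $X$-valued embedding contains the scalar one as a restriction, and is a finite direct sum of scalar embeddings when $\dim X<\infty$. ∎

## 5. Proof of Theorem C

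By Lemma 2 and monotone convergence, the embedding is equivalent to
$$\|(2^{-j_Q\sigma}\lambda_Q)\|_{f_{p_1,q_1}(\mu_1)}\lesssim\|\lambda\|_{f_{p_0,q_0}(\mu_0)}\tag{5.1}$$
for finitely supported $\lambda\ge0$. By doubling, there is $\vartheta<1$ such that $\mu_i(Q')\le\vartheta\mu_i(Q)$ for each dyadic child $Q'$ of $Q$.

### 5.1. The case $\sigma\le0$

Assume (5.1). Testing on single levels gives $\sup_j\gamma_j<\infty$.

If $p_0<p_1$, this implies $\mu_1(Q)\lesssim\mu_0(Q)^{p_1/p_0}$. Summing over the cubes of $\mathcal D_j$ in $U$ and letting $j\to\infty$ gives $\mu_1(U)=0$, which is impossible. So $p_1\le p_0$.

The functions $g_j=\sum_{Q\in\mathcal D_j}\frac{\mu_1(Q)}{\mu_0(Q)}1_Q$ form a $\mu_0$-martingale, and
$$\gamma_j^{p_1}=2^{-j\sigma p_1}\|g_j\|_{L^{r/p_1}(\mu_0)}.$$
Since $r/p_1>1$, these norms are nondecreasing. So $\sigma=0$, and the martingale is bounded in $L^{r/p_1}(\mu_0)$. It therefore converges in $L^1_{\rm loc}(\mu_0)$ to some $g\in L^{r/p_1}(\mu_0)$, and $\mu_1=g\mu_0$. Testing with $\lambda_j=1_U$ on $M$ levels gives $q_0\le q_1$.

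Conversely, (d) implies (5.1) by Hölder's inequality.

### 5.2. The case $\sigma>0$: independence of $q_0$

For finitely supported $\lambda\ge0$, define $\lambda'$ by induction on the level. Put $\lambda'_Q=\lambda_Q$ if $\lambda_Q>2\max_{R\supsetneq Q}\lambda'_R$, and $\lambda'_Q=0$ otherwise. An empty maximum is $0$.

Along a decreasing chain of cubes, the nonzero values of $\lambda'$ at least double. Hence, pointwise and for every $u>0$,
$$\|(\lambda'_j)_j\|_{\ell^u}\le C_u\sup_j\lambda_j,\qquad\lambda_j\le2\max_{i\le j}\lambda'_i.\tag{5.2}$$
Since $\sigma>0$, the second inequality implies $\|(2^{-j\sigma}\lambda_j)\|_{\ell^{q_1}}\lesssim\|(2^{-j\sigma}\lambda'_j)\|_{\ell^{q_1}}$.

Thus, if (5.1) holds for one value of $q_0$, applying it to $\lambda'$ proves it for $q_0=\infty$, and hence for every $q_0$. We may therefore take $q_0=p_0$.

Write $\mu=\mu_1$, $q=q_1$ and $\xi_Q=\lambda_Q(\mu_0(Q)/\mu_1(Q))^{1/p_0}$. Then (5.1) becomes
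$$\|\kappa\xi\|_{f_{p_1,q}(\mu)}\lesssim\Big(\sum_Q\xi_Q^{p_0}\mu(Q)\Big)^{1/p_0}=\|\xi\|_{f_{p_0,p_0}(\mu)}.\tag{5.3}$$
This involves only one measure, and is an inequality of the kind studied by Verbitsky [Ve]. We give a direct proof of the criteria. Testing on one cube shows that $\sup_Qc_Q<\infty$ is always necessary.

### 5.3. The three ranges of $p$

**(a) $p_0<p_1$.** Suppose $c_Q\lesssim1$. Normalize the right side of (5.3) to $1$, and put $\xi^*=\sup_j\xi_j$. Then $\xi_Q\le\mu(Q)^{-1/p_0}$, so for $x\in Q$,
$$\kappa_Q\xi_Q\lesssim\min\big\{\xi^*(x)\mu(Q)^{1/p_0-1/p_1},\ \mu(Q)^{-1/p_1}\big\}.$$
Along the cubes containing $x$, the numbers $\mu(Q)$ decrease geometrically. Splitting at $\mu(Q)=\xi^*(x)^{-p_0}$ gives
$$\|(\kappa_j\xi_j(x))_j\|_{\ell^q}\lesssim\xi^*(x)^{p_0/p_1}.$$
Since $\int(\xi^*)^{p_0}d\mu\le1$, (5.3) follows.

**(b) $p_0=p_1=p$.** Here $\kappa=c$. If $q\ge p$, boundedness of $\kappa$ is clearly sufficient.

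If $q<p$, let $u=p/q$, so that $qu'=\rho$. With $\beta_Q=\xi_Q^q$, (5.3) reads
$$\Big\|\sum_Q\kappa_Q^q\beta_Q1_Q\Big\|_{L^u(\mu)}\lesssim\Big(\sum_Q\beta_Q^u\mu(Q)\Big)^{1/u}.$$
By duality this is equivalent to
$$\sum_Q\kappa_Q^\rho\,\mu(Q)\Big(\frac1{\mu(Q)}\int_Qg\,d\mu\Big)^{u'}\lesssim\int g^{u'}d\mu\qquad(g\ge0).$$
By the dyadic Carleson embedding theorem, this holds if and only if $\sum_{Q\subset P}\kappa_Q^\rho\mu(Q)\lesssim\mu(P)$ for all $P\in\mathcal D$.

**(c) $p_0>p_1$.** Sufficiency is Hölder's inequality, first in $j$ and then in $x$. For necessity we may restrict $\kappa$ to a finite set of cubes, provided the resulting bound is uniform.

If $\rho=\infty$, take $\xi=(\kappa')^{r/p_0}$ and put $\mathcal I=\int\sup_j\kappa_j^r\,d\mu$. By (5.2), inequality (5.3) gives $\mathcal I^{1/p_1}\lesssim\mathcal I^{1/p_0}$. Hence $\mathcal I\lesssim1$.

If $\rho<\infty$, put $Y_j=\sum_{i\le j}\kappa_i^\rho$ and $Y=\sup_jY_j$. For $\alpha>0$ we have $1-x^\alpha\approx1-x$ on $[0,1]$. So telescoping gives
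$$\sum_j\kappa_j^\rho Y_j^{\alpha-1}\approx Y^\alpha,\tag{5.4}$$
where terms with $\kappa_j=0$ are omitted.

Define $\beta$ by $1+\beta p_0=r/\rho$. Let $\xi_j=\kappa_j^{\rho/p_0}Y_j^\beta$ where $\kappa_j\neq0$, and $\xi_j=0$ elsewhere. This function is constant on the cubes of $\mathcal D_j$. We have
$$q\Big(1+\frac{\rho}{p_0}\Big)=\rho,\qquad1+\beta q=\frac{qr}{\rho p_1}>0.$$
So (5.4) gives
$$\sum_j\xi_j^{p_0}\approx Y^{r/\rho},\qquad\Big(\sum_j(\kappa_j\xi_j)^q\Big)^{p_1/q}\approx Y^{r/\rho}.$$
With $\mathcal I=\int Y^{r/\rho}d\mu$, (5.3) again yields $\mathcal I^{1/p_1}\lesssim\mathcal I^{1/p_0}$. Hence $\mathcal I\lesssim1$, which is (c). ∎

## 6. Proof of Proposition D

We modify Kahane's four-adic construction of doubling measures [Ka] by imposing a ceiling on the density. Let $\theta=4^{\sigma p}\in(1,2)$. Choose $\epsilon\in(0,1)$ so small that
$$\beta:=\tfrac12\sqrt\theta\,\big(\sqrt\epsilon+\sqrt{2-\epsilon}\big)<1.$$

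**Construction.** We assign a density $D_I$ to each four-adic interval $I\subset[l,l+1)$, $l\in\mathbb Z$, of length $4^{-k}$. Start with $D_{[l,l+1)}=1$. Call $I$ *active* if $k<|l|$ and $D_I\le\theta^k$.

* The four children of an active $I$ receive, from left to right, the densities $\epsilon D_I$, $(2-\epsilon)D_I$, $(2-\epsilon)D_I$, $\epsilon D_I$.
* The children of an inactive $I$ all receive the density $D_I$.

On each unit interval the densities stop changing after finitely many steps. This defines a positive weight $w$ with $w(I)=D_I|I|$. By induction, $D_I\le2\theta^k$. Since $c_Q^p=\theta^{-j_Q/2}w(Q)/|Q|$, condition (C) holds.

**The weight is doubling.** Let $x$ be a four-adic endpoint, first appearing in generation $k_0\ge0$. In generation $k_0$, the two intervals adjacent to $x$ are siblings or unit intervals. So the ratio of their densities is at most $2/\epsilon$.

In later generations, the intervals adjacent to $x$ are outer children. Each density is therefore multiplied by $\epsilon$ or by $1$, and remains at most $2\theta^{k_0}$. Thus both satisfy $D_I\le\theta^k$ once $k\ge k_0+\log_\theta2$. From then on the two intervals are both active or both inactive, with at most one exceptional generation, because $|l|$ changes by one between neighbouring unit intervals.

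So the ratio of the two densities is bounded uniformly in $x$ and $k$. Four-adic intervals of length at least $1$ satisfy $w(I)=|I|$. Hence adjacent four-adic intervals of equal length always have comparable mass, and $w$ is doubling.

**The Carleson condition fails.** Fix $l$, and let $\mathbb E$ denote expectation with respect to the probability measure $w\,dx$ on $P=[l,l+1)$. On each interval $I$ of generation $k$, put
$$Z_k=(\theta^k/D_I)^{1/2}=c_I^{-p/2}.$$

Let $k<|l|$. If $I$ is active, then $\int_IZ_{k+1}w=\beta\int_IZ_kw$. If $I$ is inactive, then $Z_{k+1}\le\sqrt\theta$ on $I$. Hence
$$\mathbb EZ_{k+1}\le\beta\,\mathbb EZ_k+\sqrt\theta.$$
As $Z_0=1$, it follows that $\mathbb EZ_k\le C:=\sqrt\theta/(1-\beta)$ for all $k\le|l|$.

For $\rho<\infty$, Jensen's inequality now gives
$$\frac1{w(P)}\sum_{Q\subset P}c_Q^\rho\,w(Q)\ge\sum_{k=0}^{|l|}\mathbb EZ_k^{-2\rho/p}\ge|l|\,C^{-2\rho/p},$$
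which is unbounded in $l$. Since $\kappa=c$ is bounded, Theorem C(b) shows that the embedding holds exactly when $\rho=\infty$, that is, when $q_1\ge p$. ∎
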